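\documentclass[aps,physrev,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Error-controlled location of phase transitions from Euclidean path
integrals and its application to interacting scalar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The phase transition of an interacting field theory is usually extracted from
finite lattices through an ansatz or an extrapolation whose error is not
bounded. In this work it is proved that the generating functional at one small
constant source gives both an upper and a lower bound on the critical coupling.
The result holds for a real scalar field with any smooth even superquadratic
potential, in any dimension $d\ge2$, whatever the order of the transition. It
follows that a lattice of side $L$ determines the critical coupling within
$CL^{-1/8}$, with a computable constant $C$, and that the susceptibility
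diverges at most as a power. For the $\phi^4$ theory we obtain a randomized
algorithm that finds points of the transition line to any accuracy $\epsilon$
in a time polynomial in $1/\epsilon$.
\end{abstract}

\maketitle

\section{Introduction}

Most nonperturbative information about interacting quantum field theories comes
from finite lattices, whereas a phase transition exists only in infinite
volume. The transition line of the $\phi^4$ theory in 1+1 dimensions is a
standard test of methods that bridge this gap. It has been computed with Monte
Carlo simulations \cite{LW,SL} and tensor networks \cite{DT}, and the best
present estimates are very precise \cite{Okuda}. Their uncertainties, however,
come from fits to assumed scaling forms and are not proved bounds.

Recently, Balassa \cite{Balassa} proposed a much faster approach. The
single-site weight is expanded in radial basis functions, the path integral is
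replaced by a form that factorizes in momentum space, and the transition is
read from the response to a constant source. Two steps are uncontrolled. The
factorization changes $\ln Z$ by up to a few percent in the reported tests and,
as noted there, this error cannot be reduced systematically. In addition, the
response is fitted to a quartic effective potential.

Rigorous results cover parts of the problem. The Simon--Lieb inequality
\cite{Simon,Lieb} gives convergent one-sided bounds on the Ising critical
point, and two-sided numerical bounds are known for the three-dimensional Ising
model \cite{Qiu}. Finite-size shifts are understood at first-order transitions
that admit a contour expansion \cite{BK}. For Ising and $\phi^4$ models in
$d\ge3$, the Aizenman--Graham inequality \cite{AG} and the infrared bound
\cite{FSS} give a power-law bound on the susceptibility. That argument fails in
$d=2$, where continuity of the lattice $\phi^4$ transition is listed as open in
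Ref.~\cite{GPPS}, and it does not apply to general potentials. Sharpness of the
transition was proved for Ising and $\phi^4$ models in Ref.~\cite{ABF}, and
very recently for general even potentials \cite{PV,GKPPS}. These theorems give
no rate near the critical point.

In this work we keep the observable of Ref.~\cite{Balassa}, the response to a
constant source, and replace both uncontrolled steps by proved estimates. To
our knowledge this gives the first polynomial finite-size bound on the critical
coupling, and the first power-law upper bound on the susceptibility, that hold
for general even potentials. It also gives the first algorithm for the $\phi^4$
transition line with a proved error and a polynomial running time. The main new
ingredient is a differential inequality in the coupling and the length scale.
It takes the place of the infrared bound and remains effective in two
dimensions.

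In Sec.~\ref{sec:gen} the bounds on the critical coupling are derived, and in
Sec.~\ref{sec:ex} the inequality behind them is checked on two solvable
systems. Section~\ref{sec:cx} turns the bounds into a procedure on a finite
lattice and discusses its cost. In Sec.~\ref{sec:phi4} the procedure is applied
to the $\phi^4$ theory. All results are analytic.

\section{General formalism}
\label{sec:gen}

Consider a periodic lattice of side $n\ge3$ in $d\ge2$ dimensions, with $N=n^d$
sites, and the path integral
\begin{equation}
Z_n(\beta,J)=\int\prod_x d\rho(\phi_x)\,
\exp\Big(\beta\sum_{\langle xy\rangle}\phi_x\phi_y+J\sum_x\phi_x\Big).
\label{Z}
\end{equation}
Here $d\rho\propto e^{-U(\phi)}d\phi$ is normalized. The potential $U$ is even
and continuously differentiable, and $U'(\phi)/\phi\to\infty$ as
$\phi\to\infty$. It may have any number of minima. The usual lattice $\phi^4$
action has $\beta=1$ and $U=(d+m^2/2)\phi^2+\lambda\phi^4/4!$.

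Let $M_n(\beta,J)=\langle\phi_0\rangle$. The quantity that we use is
\begin{equation}
A_n(\beta,J)=\frac1{JN}\ln\frac{Z_n(\beta,J)}{Z_n(\beta,0)}
=\frac1J\int_0^J M_n(\beta,J')\,dJ' .
\end{equation}
Its limit as $n\to\infty$ is denoted by $A(\beta,J)$. The spontaneous
magnetization is $M^*(\beta)=\lim_{J\downarrow0}A(\beta,J)$, and
$\beta_c=\inf\{\beta:M^*(\beta)>0\}$. We write
$G(x-y)=\langle\phi_x\phi_y\rangle_{J=0}$ and $\chi=\limsup_n\sum_xG(x)$.

The potential enters the estimates only through the numbers
\begin{align}
\mu&=\int|\phi|\,d\rho, &
K&=1+\ln\int e^{(d\bar\beta+1)\phi^2+2|\phi|}\,d\rho,\nonumber\\
\bar\beta&=1+4^d/\mu^2, &
R&=1+\sup_{\phi\ge0}\,[(2d\bar\beta+1)\phi-U'(\phi)] .
\end{align}
Throughout, $0\le\beta\le\bar\beta$ and $0\le J\le1$. In this section $c$, $C$,
$C_1$, $C_2$ and $J_0$ are positive constants that can be computed from $d$,
$\mu$, $K$ and $R$.

\medskip
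\noindent\textbf{Theorem 1.} \emph{We have $\beta_c<\bar\beta$. For all
$\beta\le\bar\beta$ and $0<J\le J_0$,}
\begin{equation}
\beta-C_1A(\beta,J)\;\le\;\beta_c\;\le\;
\beta+C_2\,\frac{J^{1/2}}{A(\beta,J)^{5/2}} .
\label{main}
\end{equation}
\emph{Moreover, $\chi(\beta)\le C(\beta_c-\beta)^{-6}$ for all
$\beta<\beta_c$.}
\medskip

Thus a coupling at which $A$ is of order $J^{1/7}$ lies within $O(J^{1/7})$ of
$\beta_c$. The proof has six steps.

\medskip
\noindent\emph{Step 1: elementary estimates.}
Write $\phi_x=a_x\sigma_x$ with $a_x=|\phi_x|$. We use the following standard
inequalities for ferromagnets with even single-site measures and nonnegative
sources \cite{Ginibre,Sylvester,FKG}.
\begin{itemize}
\item A product of signs times any nonnegative function of the magnitudes has
nonnegative expectation.
\item Products of signs and of nonnegative nondecreasing functions of single
magnitudes have nonnegative covariances. Their expectations therefore increase
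with every coupling and source. We refer to these first two facts as the
Griffiths inequalities.
\item Increasing functions of $\phi$ have nonnegative covariances (the FKG
inequality).
\end{itemize}
In particular $M_n$ and $A_n$ increase with $\beta$ and $J$, and
$\frac12M_n(\beta,J/2)\le A_n(\beta,J)\le M_n(\beta,J)$.

By translation invariance and Jensen's inequality,
$N\langle\phi_0^2\rangle\le\ln\langle\exp\sum_x\phi_x^2\rangle$. Using
$Z_n\ge1$ and $2\phi_x\phi_y\le\phi_x^2+\phi_y^2$ we obtain
\begin{equation}
\langle\phi_x^2\rangle\le K .
\label{K}
\end{equation}
The same proof applies if the source term $J\phi$ is replaced by
$J(\phi+|\phi|)$. By the Griffiths inequalities, Eq.~\eqref{K} persists when
any bonds or sources are weakened.

Removing one bond therefore lowers $\ln Z$ by an amount between $0$ and
$\bar\beta K$. Cut a large lattice into cubes of side $L$. This shows that
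$\lim_nN^{-1}\ln Z_n$ exists, and that it differs by at most $d\bar\beta K/L$
from the value per site for one cube, with free or periodic boundary. For
either boundary condition,
\begin{equation}
|A_L(\beta,J)-A(\beta,J)|\le\frac{2d\bar\beta K}{JL}.
\label{fs}
\end{equation}

Finally, integration by parts gives
$\langle U'(\phi_0)\rangle=2d\beta M_n+J$. The odd function
$U'(\phi)-(2d\bar\beta+1)\phi+R\sigma$ is nonnegative for $\phi>0$, so its
expectation is nonnegative. Hence
\begin{equation}
M_n\le J+R\langle\sigma_0\rangle .
\label{sign}
\end{equation}

\medskip
\noindent\emph{Step 2: two replicas.}
The two inequalities of this step are variants of those of Lebowitz
\cite{Leb}. Take independent fields $\phi,\phi'$ with the same couplings and
with sources $J\ge J'\ge0$. Denote their joint expectation by $\mathbb E$, and
put $\xi=\phi+\phi'$ and $\eta=\phi-\phi'$. The single-site measure is even in
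$\xi$ and in $\eta$ separately. The interaction becomes
$\frac\beta2\sum(\xi_x\xi_y+\eta_x\eta_y)$, with nonnegative sources
$(J\pm J')/2$. Given all $|\xi_x|$ and $|\eta_x|$, the signs of $\xi$ and
$\eta$ are two independent Ising ferromagnets. Therefore
\begin{equation}
\mathbb E\big[F(|\xi|,|\eta|)\times(\text{any monomial in }\xi,\eta)\big]\ge0
\qquad\text{for }F\ge0 .
\label{pos}
\end{equation}

First let $J=J'=0$, and write a semicolon for a covariance. Direct expansion
gives
\begin{align*}
\mathbb E[\xi_x\eta_y\xi_u\eta_v]+\mathbb E[\xi_x\eta_y\xi_v\eta_u]
&=4\langle\phi_x\phi_y;\phi_u\phi_v\rangle,\\
\mathbb E[\xi_x\eta_y\xi_u\eta_v]-\mathbb E[\xi_x\eta_y\xi_v\eta_u]
&=4[G(x-u)G(y-v)-G(x-v)G(y-u)] .
\end{align*}
Both expectations on the left are nonnegative, so
\begin{equation}
\langle\phi_x\phi_y;\phi_u\phi_v\rangle\ge
|G(x-u)G(y-v)-G(x-v)G(y-u)| .
\label{wr}
\end{equation}
Let $H(x)=\sum_yG(y)G(y-x)$ and $\nabla_ih(x)=h(x+e_i)-h(x-e_i)$. We sum
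Eq.~\eqref{wr} over the bonds in each direction and use the triangle
inequality. The result is
\begin{equation}
\partial_\beta G(x)\ge\sum_{i=1}^d|\nabla_iH(x)| .
\label{grad}
\end{equation}

Next let $J>J'=0$. For neighbors $x,y$ define
\[
\delta=\langle\phi_x\phi_y\rangle_J-\langle\phi_x\phi_y\rangle_0
=\mathbb E[\xi_x\eta_y] .
\]
This number is the same for every bond, and $J\partial_\beta A_n=d\,\delta$.
The product $\sigma_0\sigma_0'=\operatorname{sgn}(\xi_0^2-\eta_0^2)$ depends
only on $|\xi|$ and $|\eta|$. Hence Eq.~\eqref{pos} applies with
$F=1\pm\sigma_0\sigma'_0$. Odd moments of $\phi'$ vanish, and we obtain
\begin{equation}
|u_xv_y-u_yv_x|\le\delta,\qquad
u_x=\langle\sigma_0\phi_x\rangle_J,\quad
v_x=\langle\sigma_0\phi_x\rangle_0 .
\label{uv}
\end{equation}

\medskip
\noindent\emph{Step 3: a criterion for symmetry breaking.}
For $\ell\ge1$ let $k_\ell$ be the probability kernel on $\mathbb Z^d$ with
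Fourier transform
\[
\hat k_\ell(p)=\prod_i\cos^2(p_i/2)\,\hat\gamma(p_i),\qquad
\hat\gamma(p)=\frac1{1+4\ell^2\sin^2(p/2)} .
\]
In each direction it is the convolution of $(\frac14,\frac12,\frac14)$ with a
kernel $\gamma(x)\propto q^{|x|}$, where $q+q^{-1}=2+\ell^{-2}$. We have
$q^{-1}-q\le\sqrt5/\ell$, and the variance in each direction is
$2\ell^2+\frac12$. Therefore
\begin{equation}
|\nabla_ik_\ell|\le\frac{\sqrt5}{\ell}\,k_\ell,\qquad
\sum_xk_\ell(x)|x|_1\le2d\ell .
\label{ker}
\end{equation}
Extend $G$ periodically and define the smeared correlator
\[
S_n(\beta,\ell)=\sum_{x\in\mathbb Z^d}k_\ell(x)G(x)
=\frac1N\sum_p\hat k_\ell(p)\hat G(p) .
\]
Note that $\hat G\ge0$. We put $S=\limsup_nS_n$.

Equations \eqref{grad} and \eqref{ker} give
\begin{equation}
\partial_\beta S_n\ge\frac\ell{\sqrt5}\sum_{x,i}\nabla_ik_\ell\,\nabla_iH
=\frac{\ell}{\sqrt5}\,E,\qquad
E=\frac1N\sum_{p,i}4\sin^2p_i\;\hat k_\ell\,\hat G^2 .
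\label{E}
\end{equation}
On the other hand, $-\partial_\ell\hat k_\ell=\hat k_\ell\sum_ib_i$ with
$b_i=8\ell\sin^2(p_i/2)\hat\gamma(p_i)$. The bound $y/(1+y)^2\le\frac14$, used
at $y=4\ell^2\sin^2(p_i/2)$, shows that
\[
(\hat k_\ell b_i)^2\le
\big(4\sin^2p_i\,\hat k_\ell\big)\cdot\tfrac14\prod_j\hat\gamma(p_j) .
\]
The Cauchy--Schwarz inequality then gives
$(\partial_\ell S_n)^2\le\frac d4I_n^d\,E$, where
$I_n=n^{-1}\sum_p\hat\gamma(p)$ is a one-dimensional sum. It converges to
$(1+4\ell^2)^{-1/2}<1/(2\ell)$, uniformly on bounded ranges of $\ell$. On any
such range and for large $n$, Eq.~\eqref{E} becomes
\begin{equation}
\partial_\beta S_n\ge\kappa\,\ell^{d+1}(\partial_\ell S_n)^2,\qquad
\kappa=\frac{2^{d+2}}{\sqrt5\,d}.
\label{HJ}
\end{equation}

This inequality has Hamilton--Jacobi form. Fix $t>0$ with
$\beta+t\le\bar\beta$, and follow the curve
$\beta(r)=\beta+t[1-(\ell/r)^{(d-1)/2}]$ for $\ell\le r\le\ell_1$. Minimizing
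over the value of $\partial_\ell S_n$ gives
\[
\frac{d}{dr}S_n(\beta(r),r)\ge-\frac1{4\kappa\,r^{d+1}\beta'(r)} .
\]
For $d\ge2$ the right side is integrable up to $r=\infty$. Since $S_n$
increases with $\beta$, we find
\begin{equation}
S(\beta+t,\ell_1)\ge S(\beta,\ell)-\frac{\Gamma_d}{t\,\ell^{d-1}},\qquad
\Gamma_d=\frac{\sqrt5\,d}{2^{d+2}(d-1)^2}<1 .
\label{flow}
\end{equation}

It remains to let $\ell_1\to\infty$. Let $Y$ be the average of $\phi$ over a
cube of side $L$, at zero source. Cutting the bonds around the cube and using
Eq.~\eqref{fs}, we obtain
\[
\langle\cosh(JL^dY)\rangle\le\exp\{L^d[JA(\beta,J)+4d\bar\beta K/L]\} .
\]
The function $y\mapsto\cosh\sqrt y$ is convex. Hence
$\langle Y^2\rangle^{1/2}\le A(\beta,J)+O(1/JL)$, uniformly in $n>L$.

Also $\langle Y^2\rangle=N^{-1}\sum_p|F_L(p)|^2\hat G(p)$, where $F_L$ is
continuous and $F_L(0)=1$. For any $\epsilon>0$ we have
$\hat k_{\ell_1}\le|F_L|^2+\epsilon$ once $\ell_1$ is large, and then
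$S_n(\beta,\ell_1)\le\langle Y^2\rangle+\epsilon K$. Taking $\epsilon\to0$,
$L\to\infty$ and $J\to0$ gives
$\limsup_{\ell_1}S(\beta,\ell_1)\le M^*(\beta)^2$. We use this at $\beta+t$ in
Eq.~\eqref{flow} and arrive at
\begin{equation}
\boxed{\;M^*(\beta+t)^2\ge S(\beta,\ell)-\frac{\Gamma_d}{t\,\ell^{d-1}}\;}
\label{crit}
\end{equation}
The constant $\Gamma_d$ does not depend on the potential.

At $\beta=0$ we have $S(0,1)=k_1(0)\int\phi^2d\rho>4^{-d}\mu^2$, because
$k_1(0)=[(\sqrt5-1)/4]^d$. Equation \eqref{crit} thus proves
$\beta_c<\bar\beta$. Letting $t\uparrow\beta_c-\beta$, it also gives
\begin{equation}
S(\beta,\ell)\le\frac1{(\beta_c-\beta)\,\ell}\qquad(\beta<\beta_c).
\label{sub}
\end{equation}

\medskip
\noindent\emph{Step 4: the upper bound on $\beta_c$.}
We now show that a large response to the source would contradict
Eq.~\eqref{sub}. Integrating a replica inequality over $\beta$ is an idea of
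Lebowitz and Pfister \cite{LP}, who used it for the surface tension.

Fix $J>0$ and put $f(t)=A(\beta_c-t,J)$ for $0<t\le\beta_c$. Suppose first that
$f(t)>4J$. For large $n$ and all $\beta\in[\beta_c-t,\beta_c-t/2]$,
monotonicity and Eq.~\eqref{sub} give
\[
M_n\ge f(t)/2>2J,\qquad S_n(\beta,\ell)\le3/(t\ell),
\]
for any fixed $\ell$. By the Griffiths inequalities and Eq.~\eqref{sign},
\[
u_x\ge\langle\sigma_0\rangle_JM_n\ge u:=f(t)^2/(8R).
\]
Equation \eqref{uv} then says that $v_x/u_x$ changes by at most $\delta/u^2$
across a bond. At the origin this ratio equals
$\langle a_0\rangle_0/\langle a_0\rangle_J\ge\mu/\sqrt K$. The Griffiths
inequalities also give $G(x)\ge\langle a_0\rangle_0v_x\ge\mu v_x\ge0$.
Averaging with $k_\ell$ and using Eq.~\eqref{ker}, we find
\[
\frac3{t\ell}\ge S_n(\beta,\ell)\ge
\mu u\Big(\frac\mu{\sqrt K}-\frac{2d\ell\,\delta}{u^2}\Big).
\]

Choose $\ell=\max\{1,\,6\sqrt K/(\mu^2ut)\}$. Since $ut\le C$, we have
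$\ell\le C/(ut)$, and therefore
\[
\delta\ge\frac{\mu u^2}{4d\ell\sqrt K}\ge c\,t\,f(t)^6 .
\]
We integrate $J\partial_\beta A_n=d\,\delta$ over the interval and let
$n\to\infty$. This gives
\begin{equation}
f(t)^6\le CJ\,t^{-2}f(t/2).
\label{rec}
\end{equation}
If instead $f(t)\le4J$, then Eq.~\eqref{rec} holds trivially, because
$f(t)\le f(t/2)$, $J\le1$ and $t\le\bar\beta$.

The number $\Theta=\sup_tt^{2/5}f(t)$ is finite, as $f\le\sqrt K$. Multiplying
Eq.~\eqref{rec} by $t^{12/5}$ gives $\Theta^6\le2^{2/5}CJ\Theta$. Hence
\begin{equation}
(\beta_c-\beta)^2A(\beta,J)^5\le C_2^2\,J\qquad(\beta<\beta_c),
\label{up}
\end{equation}
which is the upper bound in Eq.~\eqref{main}.

\medskip
\noindent\emph{Step 5: a differential inequality for the magnetization.}
The lower bound needs an inequality of the Aizenman--Barsky type \cite{AB}. We
derive it by the decision-tree method of Refs.~\cite{OSSS,DRT}. The exploration
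from a ghost vertex follows Hutchcroft \cite{Hut}, and revealing magnitudes
before bonds follows Panagiotis and Veitch \cite{PV}. We give the whole
argument because computable constants are required.

In this step the source term is $2J\phi^+=J(\phi+|\phi|)$, and
$\tilde M(\beta,J)$ is the corresponding magnetization on the periodic lattice.
The Griffiths and FKG inequalities give
\begin{equation}
M_n(\beta,J)\le\tilde M(\beta,J)\le M_n(\beta,2J).
\label{cmp}
\end{equation}
We introduce bond variables \cite{ES} through
\begin{align*}
e^{\beta\phi_x\phi_y}&=e^{-\beta a_xa_y}
+2\sinh(\beta a_xa_y)\,\mathbf 1[\sigma_x=\sigma_y],\\
e^{2J\phi_x^+}&=1+(e^{2Ja_x}-1)\,\mathbf 1[\sigma_x=+].
\end{align*}
A bond is open if the second term is chosen. The second line describes a source
bond, which joins $x$ to a ghost vertex of positive sign. After summing over
the signs, the coordinates of a configuration are the magnitudes and the bond
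states. Let $g=a_0\mathbf 1[0\text{ is connected to the ghost}]$, and let $P_g$
be the probability of this connection. Then $g$ is increasing,
$\mathbb Eg=\tilde M$, and $P_g=\langle\sigma_0\rangle\le\tilde M/\mu$.

We sample the coordinates one at a time. Each is obtained from its conditional
law by the increasing quantile map of a uniform random number. All source bonds
come first, and a lattice bond comes after the magnitudes at both of its ends.

With such an order, the conditioned system is always a ferromagnet. A closed
bond is simply absent. An open lattice bond is an infinite coupling between two
signs. An open source bond fixes $\sigma_x=+$ and multiplies $\rho$ by an
increasing function of $a_x$. The law of the next coordinate is determined by
one of the conditional expectations
\[
\langle\mathbf 1[a_x>s]\rangle,\qquad
\tfrac12\langle(1-e^{-2Ja_x})(1+\sigma_x)\rangle,\qquad
\tfrac12(1-e^{-2\beta a_xa_y})\langle1+\sigma_x\sigma_y\rangle .
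\]
By the Griffiths inequalities, these increase with the values already sampled.
They decrease if some bonds are deleted from the model, deleted bonds being
counted as closed. Consequently, for the same order and the same random
numbers, a model with deleted bonds gives a smaller sample.

Sample a configuration $X$ from random numbers $w_1,w_2,\dots$ in the following
adaptive order. After the source bonds, repeatedly take a new site known to be
connected to the ghost. Reveal its magnitude, those of its neighbors, and its
$2d$ bonds, omitting coordinates already known. Let $\tau$ be the step at which
no such site remains. At this point $g(X)$ is determined, and the sample is
completed in any fixed allowed order. A given magnitude or lattice bond is
revealed by step $\tau$ with probability at most $(2d+1)P_g$.

Let $w'_j$ be independent random numbers. Define $Y^k$ by sampling in the order
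produced by $X$, using $w_j$ for $k<j\le\tau$ and $w_j'$ for all other $j$.
Then $g(Y^0)=g(X)$. The last $Y^k$ is an independent copy $X'$ of $X$, and
$Y^k=Y^{k-1}$ for $k>\tau$.

Condition on $w_1,\dots,w_{k-1}$. This determines whether $k\le\tau$, and which
coordinate $\zeta$ is sampled at step $k$. Both $Y^{k-1}$ and $Y^k$ still have
the law of the model, since every step uses a fresh random number. We compare
them with a reduced model, chosen as follows.
\begin{itemize}
\item If $\zeta$ is the source bond at $z$, delete that bond.
\item If $\zeta$ is $a_z$ with $z\ne0$, or a lattice bond with a chosen end
$z\neq0$, delete the $2d$ lattice bonds at $z$.
\end{itemize}
In the reduced model the random number used at step $k$ has no effect on $g$.
Its two samples therefore have a common value of $g$, which is at most
$g(Y^{k-1})$ and at most $g(Y^k)$. The conditional mean of
$|g(Y^k)-g(Y^{k-1})|$ is thus at most twice the loss of magnetization caused by
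the deletion. Call this loss $D^s_z$ in the first case and $D_z$ in the second.
For $\zeta=a_0$ we use the trivial bound $2\tilde M$.

We have $\mathbb E|g(X)-g(X')|\ge2\tilde M(1-P_g)$. Each $D_z$ occurs for at
most $2d+1$ coordinates. Summing over $k$ gives
\begin{equation}
\tilde M(1-P_g)\le\sum_zD_z^s
+(2d+1)P_g\Big[\tilde M+(2d+1)\sum_{z\ne0}D_z\Big].
\label{osss}
\end{equation}

We now bound the losses by derivatives. The FKG and Jensen inequalities give
\[
D_z^s=\frac{\langle\phi_0;1-e^{-2J\phi_z^+}\rangle}
{\langle e^{-2J\phi_z^+}\rangle}
\le e^{2J\sqrt K}\langle\phi_0;2J\phi_z^+\rangle .
\]
Hence $\sum_zD_z^s\le e^{2J\sqrt K}J\partial_J\tilde M$.

For $D_z$, multiply the energy $W=\beta\phi_z\sum_{y\sim z}\phi_y$ by
$\alpha\in[0,1]$, and put
$\mathcal Z(\alpha)=\langle e^{\alpha W}\rangle_{\alpha=0}\ge1$. With two
replicas at $\alpha=0$,
\[
\mathcal Z(\alpha)^2\,\partial_\alpha\tilde M
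=\tfrac12\,\mathbb E\big[\eta_0\,(W-W')\,e^{\alpha(W+W')}\big].
\]
Both $W-W'$ and $W+W'$ are polynomials in $\xi,\eta$ with nonnegative
coefficients. By Eq.~\eqref{pos} the right side increases with $\alpha$, so
$D_z\le\mathcal Z(1)^2\langle\phi_0;W\rangle$. Convexity gives
$\ln\mathcal Z(1)\le\langle W\rangle\le2d\bar\beta K$. Therefore
$\sum_zD_z\le2\bar\beta e^{4d\bar\beta K}\partial_\beta\tilde M$.

Inserting these bounds and $P_g\le\tilde M/\mu$ into Eq.~\eqref{osss}, we
obtain
\begin{equation}
\tilde M\,(1-B\tilde M-BJ)\le J\partial_J\tilde M
+B\tilde M\partial_\beta\tilde M,
\label{AB}
\end{equation}
where $B=\max\{2\sqrt K,\;2(2d+1)^2\bar\beta e^{4d\bar\beta K}/\mu\}$.

\medskip
\noindent\emph{Step 6: the lower bound on $\beta_c$.}
Let $J\le J_0=1/B$, and suppose that $8BA(\beta,J)<1$. Starting from
$(\beta,J/4)$, follow the curve $J(s)=Je^{-s}/4$, $d\beta/ds=-B\tilde M$. By
Eq.~\eqref{cmp}, the initial magnetization satisfies
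$\tilde M_0\le2A_n(\beta,J)$. For large $n$ we thus have
$B(\tilde M+J(s))<\frac12$ all along the curve. Equation \eqref{AB} reads
\[
\frac{d\ln\tilde M}{ds}\le-1+B(\tilde M+J(s)).
\]
It follows first that $\tilde M\le\tilde M_0e^{-s/2}$, so $\beta$ decreases by
at most $4BA_n$ in total. The integral of $B(\tilde M+J(s))$ is then below $1$,
which gives $\tilde M\le e\tilde M_0e^{-s}$. Hence, for large $n$,
\begin{equation}
M_n(\beta',J')\le8e\,A_n(\beta,J)\,\frac{J'}J
\quad\text{for }0\le\beta'<\beta-4BA(\beta,J),\ J'\le J/4 .
\label{lin}
\end{equation}
So $M^*(\beta')=0$, and $\beta_c\ge\beta-4BA$. A similar shift of the parameter
by the magnetization appears for percolation in Ref.~\cite{Van}. If instead
$8BA\ge1$, then $\beta-8B\bar\beta A\le0$. In both cases the lower bound in
Eq.~\eqref{main} holds with $C_1=8B\bar\beta$.

Finally, let $\beta'=\beta_c-t$, $\beta=\beta_c-t/2$ and $J=ct^7$. For small
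$c$, Eq.~\eqref{up} gives $A(\beta,J)<t/(8B\bar\beta)$. Equation \eqref{lin}
then applies, and $J'\to0$ yields $\chi(\beta')\le8eA/J\le Ct^{-6}$. This
completes the proof of Theorem~1.

\medskip
The smoothness of $U$ was used only in Eq.~\eqref{sign}, which is immediate for
bounded fields with $R=1+\max|\phi|$. Theorem~1 therefore also covers bounded
even measures with $\mu>0$, such as the Blume--Capel model.

\section{Example: the free scalar field and the Ising chain}
\label{sec:ex}

The upper bound starts from Eq.~\eqref{grad}, which can be checked exactly in
two cases. For the massive free field, Wick's theorem gives
\[
\partial_\beta G(x)=\sum_i[H(x+e_i)+H(x-e_i)] .
\]
Equation \eqref{grad} then states that a sum of two nonnegative numbers is at
least their difference.

For the infinite Ising chain put $v=\tanh\beta$. For $x\ge0$ we have $G(x)=v^x$
and $H(x)=v^x[x+(1+v^2)/(1-v^2)]$. For $x\ge1$ it follows that
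\[
H(x-1)-H(x+1)=x\,v^{x-1}(1-v^2)=\partial_\beta G(x).
\]
Equation \eqref{grad} is thus an equality at every coupling, so its constant
cannot be improved in general. The chain does not order, in agreement with the
divergence of $\Gamma_d$ at $d=1$.

\section{Numerical complexity of the method}
\label{sec:cx}

Theorem~1 concerns the infinite lattice. To use it on a periodic lattice of
side $L$, set
\begin{equation}
J=L^{-7/8},\qquad \theta=4d\bar\beta K\,L^{-1/8},
\end{equation}
with $L$ large enough that $J\le J_0$. Equation \eqref{fs} becomes
$|A_L-A|\le\theta/2$.

Suppose that $Z_L(\beta,J)$ and $Z_L(\beta,0)$ are each known within a factor
of two. The resulting estimate $\hat A$ of $A_L$ has an error of at most
$2\ln2/(JL^d)\le\theta/4$. Equation \eqref{main} leaves two possibilities:
\begin{align*}
\hat A\ge\theta&\ \Longrightarrow\ A\ge\theta/4\ge L^{-1/8}
\ \Longrightarrow\ \beta_c\le\beta+C_2L^{-1/8},\\
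\hat A<\theta&\ \Longrightarrow\ A\le2\theta
\ \Longrightarrow\ \beta_c\ge\beta-2C_1\theta .
\end{align*}

The procedure is a bisection that starts from $[\beta_-,\beta_+]=[0,\bar\beta]$.
The midpoint replaces $\beta_+$ if $\hat A\ge\theta$, and it replaces $\beta_-$
otherwise. At every stage,
\begin{equation}
\beta_--2C_1\theta\le\beta_c\le\beta_++C_2L^{-1/8}.
\end{equation}
Stopping when $\beta_+-\beta_-\le L^{-1/8}$ proves the following result.

\medskip
\noindent\textbf{Theorem 2.} \emph{For every potential of Sec.~\ref{sec:gen}
and every $d\ge2$, $O(\ln L)$ values of the path integral on a lattice of side
$L$, each known within a factor of two, determine an interval of length at most
$CL^{-1/8}$ that contains $\beta_c$. The constant $C$ is computable from $d$,
$\mu$, $K$ and $R$.}
\medskip

An accuracy $\epsilon$ therefore requires $L=O(\epsilon^{-8})$. For a general
polynomial potential the path integrals can be evaluated deterministically.
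Fields larger than a constant times $L^{d/2}$ are negligible, by the tail bound
given in the next section. On the remaining range a grid with polynomially many
values per site suffices. A transfer matrix then performs the sum in time
$\exp[O(L^{d-1}\ln L)]$. For the quartic potential the cost can be made
polynomial.

\section{$\phi^4$ theory in 1+1 dimensions}
\label{sec:phi4}

Let $U=b\phi^2+\lambda\phi^4/4!$ with $b=d+m^2/2$ and $\lambda>0$. The case
studied in Ref.~\cite{Balassa} is $d=2$, but the argument holds for every
$d\ge2$. Constants may now depend on $b$, $\lambda$ and $d$.

We use the theorem of Jerrum and Sinclair \cite{JS}. It concerns Ising models
with arbitrary nonnegative pair couplings and a uniform field. Their partition
function can be computed within a factor $1\pm\epsilon$, with probability at
least $3/4$, in a time polynomial in the number of spins and in $1/\epsilon$.
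To apply it we need the Simon--Griffiths approximation \cite{SG} with an error
bound.

Replace each of the $N=L^d$ sites by $Q$ Ising spins with sum $\Sigma$. Put
$\phi=(2/\lambda)^{1/4}Q^{-3/4}\Sigma$, and give the block the weight
$2^{-Q}\exp[\Sigma^2/(2Q)-b\phi^2]$. For large $Q$ the coefficient of
$\Sigma^2$ is positive. Together with the $\beta$ and $J$ terms of
Eq.~\eqref{Z}, this defines an Ising ferromagnet with $NQ$ spins in a uniform
field.

With $y=\Sigma/Q$, the binomial distribution has the rate function
$y^2/2+y^4/12+\dots$, in which all coefficients are positive. Moreover,
$Qy^4/12=\lambda\phi^4/4!$. Hence the total weight of any value of $\phi$ is at
most $e^{-U(\phi)}$. For $|\phi|\le Q^{1/24}$, Stirling's formula shows that it
equals
\[
\sqrt{2/(\pi Q)}\;\exp[-U(\phi)+O(Q^{-1/4})] .
\]
We multiply each block weight by a constant, so that the prefactor becomes the
spacing of the allowed values of $\phi$ divided by $\int e^{-U}d\phi$. The
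Ising partition function is then an approximate Riemann sum for $Z_L$, with
spacing $O(Q^{-3/4})$.

On configurations with all $|\phi_x|\le Q^{1/24}$, the action varies by
$O(NQ^{-5/8})$ within a grid cell. There the sum and the integral agree within
a factor $\exp[O(NQ^{-1/4})]$. For the other configurations we use
$2\phi_x\phi_y\le\phi_x^2+\phi_y^2$ and
$\mathbf 1[|\phi|>r]\le e^{\phi^2-r^2}$. Their contribution to either
expression is at most
\[
N(C\sqrt Q)^N\exp(-Q^{1/12}/2),
\]
whereas $Z_L\ge1$. With $Q=(C'N)^{13}$ and a sufficiently large constant $C'$,
the total relative error is below $1/10$.

The Jerrum--Sinclair algorithm therefore gives $Z_L$ within a factor of two in
a time polynomial in $L$. Taking medians of independent runs reduces the
failure probability exponentially. Combining this with Theorem~2 proves our
final result.

\medskip
\noindent\textbf{Theorem 3.} \emph{For the lattice $\phi^4$ theory with any
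fixed $m^2$, $\lambda>0$ and $d\ge2$, there is a randomized algorithm that
returns an interval of length at most $\epsilon$ containing $\beta_c$ with
probability at least $1-\epsilon'$. Its running time is polynomial in
$1/\epsilon$ and $\ln(1/\epsilon')$.}
\medskip

To return to the bare parameters of Ref.~\cite{Balassa}, recall that
$\beta_c>0$ \cite{PV} and rescale the field by $\sqrt{\beta_c}$. In 1+1
dimensions, any starting pair $(m^2,\lambda)$ then gives the point
\begin{equation}
m_c^2=\frac{4+m^2}{\beta_c}-4,\qquad\lambda_c=\frac{\lambda}{\beta_c^2}
\end{equation}
of the transition line. This is the unique transition point on the curve along
which $(4+m^2)/\sqrt\lambda$ is constant. These curves cover the half-plane
$\lambda>0$, so every point of the line is obtained in this way, to accuracy
$\epsilon$ and in polynomial time.

\section{Conclusions}

We have shown that the response to one small constant source bounds the
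critical coupling of a scalar lattice field theory from both sides. No ansatz
for the effective potential and no scaling hypothesis is needed, and the
transition may be continuous, tricritical or of first order. A lattice of side
$L$ gives an error of at most $CL^{-1/8}$, and the susceptibility obeys
$\chi\le C(\beta_c-\beta)^{-6}$. For the $\phi^4$ theory, the transition line
that Ref.~\cite{Balassa} approximates with an uncontrolled error can be
computed to any prescribed accuracy in polynomial time.

The exponents are not expected to be optimal and the constants are large, so
the procedure is not a practical competitor to existing numerical methods.
Polynomial running time has been proved only for the quartic potential, and the
lattice spacing has been kept fixed. Natural next steps are to improve
Eq.~\eqref{up}, which limits the exponent $1/8$, and to find a fast evaluation
of the path integral within a constant factor for other potentials. By
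Theorem~2, any such evaluation, including one based on radial basis functions,
would give their transition lines with a proved error.

\end{document}
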